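# The spectrum of the Berezin kernel on a compact Makarevich space by integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faraut and Pevzner diagonalized the Berezin form on the conformal compactification of a simple real Jordan algebra. We give a short proof of their formula for all types, all weights and all Re κ ≥ 0. Up to one factor in each variable, the kernel depends only on $x+\alpha y$. A directional derivative can therefore be moved from $x$ to $y$ and integrated by parts. Such derivatives carry highest weight vectors to highest weight vectors, and the eigenvalues follow. One more differentiation evaluates the Hua integral.

## 1. The theorem

### Setting

We recall the standard objects needed to state the theorem; see [B], [FK], [FP].

Let $V$ be a simple real Jordan algebra of one of the types I–IV of [FP]. It has dimension $n$, rank $r$, unit $e$, determinant $\Delta$ and a Euclidean involution $\alpha$. Write $x=x_0+x_1$ according to the $\pm1$ eigenspaces $V_0,V_1$ of $\alpha$. Then $V_0$ is a simple Euclidean Jordan algebra with cone $\Omega_0$, rank $\ell\in\{r,r/2\}$ and Peirce constant $d_0$. Put
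$$p=n/\ell,\qquad t_j=(j-1)d_0/2,\qquad D(x)=\det\nolimits_{V_0}(x_0),\qquad N=\Delta^{2\ell/r}.$$
The polynomial $N$ has degree $2\ell$, is $\alpha$-invariant, and equals $D^2$ on $V_0$. Also $p\ge(\dim V_0)/\ell=1+t_\ell$. The letter $c$ denotes positive constants depending only on $V$.

**The kernel.** Let $G$ be the identity component of the group of conformal maps commuting with $-\alpha$. The tube $\mathcal X=\Omega_0+V_1$ is a symmetric space $G/K$ with base point $e$ and invariant measure $d\mu=D^{-p}dx$. The symmetric rational function
$$q(x,y)=\frac{N\big(\tfrac12(x+\alpha y)\big)}{D(x)\,D(y)}\tag{1}$$
is a power of the cross ratio of $x,y,-\alpha x,-\alpha y$, so it is $G$-invariant. The Berezin kernel is $q^{-\nu}$, and the Berezin function is $\psi_\nu=q(\cdot,e)^{-\nu}$.

**The compact dual.** Let $\mathfrak g=\mathfrak k+\mathfrak p$ be the Cartan decomposition, and let $U\subset G^{\mathbb C}$ be the compact connected group with Lie algebra $\mathfrak u=\mathfrak k+i\mathfrak p$. The compact dual is the orbit $\mathcal Y=U\cdot e$ in the conformal compactification $\mathcal M^{\mathbb C}$ of $V^{\mathbb C}$. Let $\mu_0$ be its invariant probability measure. The open set $\mathcal Y'=\{y\in\mathcal Y\cap V^{\mathbb C}:D(y)\ne0\}$ is dense and has full measure.

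By analytic continuation $q$ is $U$-invariant. Any two points of $\mathcal Y$ can be moved into $\mathcal Y'$ by one element of $U$, so $q$ extends smoothly to $\mathcal Y\times\mathcal Y$. Fix a Jordan frame $c_1,\dots,c_\ell$ of $V_0$. Every $K$-orbit in $\mathcal Y$ contains a point $y=\sum e^{i\theta_j}c_j$, and there $q(y,e)=\prod\cos^2(\theta_j/2)$. Hence $0\le q\le1$ on $\mathcal Y\times\mathcal Y$, and $q>0$ almost everywhere.

**Spherical functions.** For $\mathbf s\in\mathbb C^\ell$ let $\Delta_{\mathbf s}=\Delta_1^{s_1-s_2}\cdots\Delta_\ell^{s_\ell}$, where the $\Delta_j$ are the principal minors of $V_0$. Let $\Delta^*_{\mathbf s}$ be the same function for the reversed frame, and let $\mathbf s^*=(s_\ell,\dots,s_1)$. Put
$$f_{\mathbf s}(x)=\Delta^*_{\mathbf s}(x_0^{-1})=\Delta_{-\mathbf s^*}(x_0);$$
the second equality is [FK, Prop. VII.1.5]. We identify a scalar $\sigma$ with $(\sigma,\dots,\sigma)$. Thus $f_{\mathbf s}(e)=1$ and $f_{\mathbf s+\sigma}=D^{-\sigma}f_{\mathbf s}$.

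The root system of $\mathcal X$ has type $A$, $C$ or $D$. Let $\Lambda$ be the set of $\mathbf k\in\mathbb Z^\ell$ with $k_1\ge\dots\ge k_\ell$, subject also to $k_\ell\ge0$ in type $C$ and to $k_{\ell-1}\ge|k_\ell|$ in type $D$. A *partition* is an integer vector $\mathbf h$ with $h_1\ge\dots\ge h_\ell\ge0$, and $|\mathbf h|=\sum h_j$. The set $\Lambda$ contains $0$ and is stable under adding partitions.

By the Cartan–Helgason theorem [H, Ch. V, §4], $L^2(\mathcal Y)$ is the sum of pairwise inequivalent irreducible $U$-modules $\mathcal H_{\mathbf k}\subset C^\infty(\mathcal Y)$, $\mathbf k\in\Lambda$. The highest weight vector of $\mathcal H_{\mathbf k}$ is the rational function $f_{\mathbf k}$, which on $\mathcal X$ is a character of the Iwasawa $A$-component. Its $K$-average is the spherical function $\Phi_{\mathbf k}$. For $\operatorname{Re}\kappa\ge0$ define
$$a_\kappa(\mathbf k)=\int_{\mathcal Y}\psi_{-\kappa}\,\Phi_{\mathbf k}\,d\mu_0,\qquad J(\kappa)=a_\kappa(0).$$

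**Gamma factors.** Let $\Omega$ be the cone of the Euclidean algebra $W=V_0+iV_1$, and let $\Gamma_\Omega$ be its gamma function. As in [FP], put $Q(\nu)=4^{-r\nu}\Gamma_\Omega(2\nu)$ if $r=\ell$, and $Q(\nu)=\Gamma_\Omega(\nu)$ if $r=2\ell$. The product formula for $\Gamma_\Omega$ and the duplication formula give
$$Q(\nu)=c\prod_{j=1}^{2\ell}\Gamma(\nu-\beta_j),$$
which defines real numbers $\beta_j\ge-\frac12$. Finally, put
$$E_\kappa(\mathbf k)=\prod_{j=1}^{\ell}\Gamma(\kappa+p-t_j+k_j)\,\Gamma(\kappa+1+t_j-k_j).$$

### Statement

**Theorem (Faraut–Pevzner).** *For $\operatorname{Re}\kappa\ge0$ and all $\mathbf k\in\Lambda$,*
$$a_\kappa(\mathbf k)=J(\kappa)\,\frac{E_\kappa(0)}{E_\kappa(\mathbf k)},\tag{A}$$
$$J(\kappa)=\frac{c}{E_\kappa(0)}\prod_{j=1}^{2\ell}\Gamma(\kappa+1+\beta_j),\tag{B}$$
*where $c$ is determined by $J(0)=1$.*

In the notation of [FP], $r_0=\ell$, $\delta=p/2$ and $\mathbf m=-\mathbf k^*$. The half-sum of positive roots is given by
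$$\rho_{\ell+1-j}=\tfrac12(p-1)-t_j.\tag{2}$$
Therefore
$$E_\kappa(\mathbf k)=\prod_{j=1}^{r_0}\Gamma(\kappa+\tfrac12+\delta-\rho_j+m_j)\,\Gamma(\kappa+\tfrac12+\delta+\rho_j-m_j).$$
So (A) is the diagonalization theorem of [FP, §2.3], where the upper limit $n$ of the products is a misprint for $r_0$. Formula (B) is the Hua integral of [FP, §1.6].

### Earlier proofs

We know three routes to formulas of this kind.

1. The proof in [FP] starts from the spherical transform of $\psi_\nu$ on $\mathcal X$, due to Unterberger–Upmeier, van Dijk–Pevzner and Zhang [UU, DP, Z3]. The Harish-Chandra isomorphism turns it into a Bernstein identity, which gives a recursion in $\kappa$. Following Zhang's treatment of the Hermitian case [Z2], the recursion is solved by a concentration argument as $\kappa\to\infty$. Carlson's theorem then handles non-integer $\kappa$.

2. Zhang [Z4, Z5] proves the Bernstein identity for root systems of type $BC$ by two inductive computations with Cherednik operators. He then uses the same recursion and limit. The normalization is a Selberg integral.

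3. The ratios $a_\kappa(\mathbf k)/J(\kappa)$ also come from the structure of the degenerate principal series, determined by Sahi [S1, S2] and Zhang [Z1]. The shortest method of this kind that we know is the spectrum generating operator of Branson–Ólafsson–Ørsted [BOO]; see [OP] for Grassmannians and [MS] for non-unital symmetric $R$-spaces. It needs a commutator formula for the Laplacian, the Casimir eigenvalues, and a determination of which $U$-types are linked by the noncompact part of the conformal Lie algebra. It does not give $J$, for which [OP] use a Selberg type integral.

### What is new

The formulas are known; the contribution is the proof. Beyond the setting above, (A) needs only the divergence theorem and the gamma integral of the cone $\Omega_0$. It uses no noncompact transform, Bernstein identity, limit in $\kappa$, Carlson theorem, Cherednik operator, Laplacian or tensor product decomposition. There is no case distinction. Formula (B) is then deduced from (A), without Selberg's integral. Methods 2 and 3 also apply to spaces outside [FP], which we do not treat.

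Two ideas are borrowed. Viewing highest weight vectors as power functions on a cone, and differentiating them by the Laplace transform, comes from Kostant and Sahi's work on Capelli identities [KS1, KS2]. Comparing eigenvalues through an intertwining relation is classical, and Lemma 2 below is a special case of the Knapp–Stein intertwining property, which we prove directly.

The step we have not seen elsewhere is to use this relation only for the *commuting translations along $V_0$*, regarded as complex vector fields on $\mathcal Y$. Minors of these fields send each $f_{\mathbf k}$ exactly to a multiple of another one, so no projection onto $U$-types is needed.

Sections 2 and 3 prove the theorem. Section 4, which they do not use, recovers the other main formulas of [FP].

## 2. Proof of (A)

Use the bilinear form $\langle x,\xi\rangle=\frac\ell r\operatorname{tr}(x\xi)$ on $V^{\mathbb C}$. It restricts to the trace form of $V_0$, and $V_0\perp V_1$. For a polynomial $P$, define $P(\partial)$ by $P(\partial)e^{\langle x,\xi\rangle}=P(\xi)e^{\langle x,\xi\rangle}$. If $P$ depends only on $\xi_0$, then $P(\partial)$ is a polynomial in the directional derivatives $\partial_v$ with $v\in V_0$.

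Gindikin's gamma integral [FK, Thm. VII.1.1 and Prop. VII.1.2] states that, for $x_0\in\Omega_0$ and $\operatorname{Re}s_j>t_j$,
$$\int_{\Omega_0}e^{-\langle x,\xi\rangle}\Delta^*_{\mathbf s}(\xi)\,d^*\xi=\Gamma_0(\mathbf s)f_{\mathbf s}(x),\qquad \Gamma_0(\mathbf s)=c\prod_j\Gamma(s_j-t_j).\tag{3}$$
Here $d^*\xi=D(\xi)^{-1-t_\ell}d\xi$. For a partition $\mathbf h$, the function $\Delta^*_{\mathbf h}$ is a homogeneous polynomial of degree $|\mathbf h|$ on $V_0$. Differentiating (3) gives
$$\Delta^*_{\mathbf h}(-\partial)f_{\mathbf s}=(\mathbf s)_{\mathbf h}\,f_{\mathbf s+\mathbf h},\qquad (\mathbf s)_{\mathbf h}=\prod_j(s_j-t_j)_{h_j},\tag{4}$$
where $(z)_h=z(z+1)\cdots(z+h-1)$. By analyticity, (4) holds on $\mathcal X$ for all $\mathbf s$.

For $v\in V$ and $\sigma\in\mathbb C$ put
$$\omega_v=\frac{\partial_vD}{D},\qquad \nabla^\sigma_v=D^{\sigma}\circ\partial_v\circ D^{-\sigma}=\partial_v-\sigma\omega_v .$$
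For fixed $\sigma$ these operators commute and have rational coefficients. For $\mathbf k\in\Lambda$, formula (4) with $\mathbf s=\mathbf k+\sigma$ becomes an identity of rational functions:
$$\Delta^*_{\mathbf h}(-\nabla^\sigma)f_{\mathbf k}=(\mathbf k+\sigma)_{\mathbf h}\,f_{\mathbf k+\mathbf h}.\tag{5}$$

**Lemma 1.** *Each $\nabla_v^\sigma$ defines a differential operator with smooth coefficients on all of $\mathcal Y$. Moreover, $\int_{\mathcal Y}\nabla^p_vF\,d\mu_0=0$ for every $F\in C^1(\mathcal Y)$.*

*Proof.* Translations act holomorphically on $\mathcal M^{\mathbb C}$, so $\partial_v$ is a holomorphic vector field there. Since $T_e\mathcal Y=iV$ and $U$ acts holomorphically, $T_y\mathcal M^{\mathbb C}=T_y\mathcal Y\otimes\mathbb C$ for every $y\in\mathcal Y$. Thus $\partial_v$ is a smooth complex vector field on $\mathcal Y$. It acts in the usual way on restrictions of holomorphic functions.

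In linear coordinates on $V^{\mathbb C}$, consider a local branch of $\Theta=D^{-p}dx^1\wedge\dots\wedge dx^n$. It is annihilated by $\mathfrak g$, because $\mu$ is $G$-invariant, and hence by $\mathfrak u\subset\mathfrak g^{\mathbb C}$. So locally on $\mathcal Y'$ it is a nonzero constant multiple of the volume form of $\mu_0$. The Lie derivative of $\Theta$ along $\partial_v$ is $-p\,\omega_v\Theta$. Therefore
$$\operatorname{div}_{\mu_0}\partial_v=-p\,\omega_v\quad\text{on }\mathcal Y'.$$
The left side is smooth on $\mathcal Y$, so $\omega_v$ extends smoothly. Finally, $\nabla_v^pF=\operatorname{div}_{\mu_0}(F\partial_v)$, which has integral zero on the closed manifold $\mathcal Y$. ∎

In particular, (5) holds on $\mathcal Y$. Now define
$$T_\kappa F(x)=\int_{\mathcal Y}q(x,y)^\kappa F(y)\,d\mu_0(y).$$
This convolution operator commutes with $U$ and preserves $C^\infty(\mathcal Y)$. By Schur's lemma it acts on $\mathcal H_{\mathbf k}$ by the scalar $T_\kappa f_{\mathbf k}(e)$. Averaging over $K$ shows that this scalar is $a_\kappa(\mathbf k)$, so
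$$T_\kappa f_{\mathbf k}=a_\kappa(\mathbf k)f_{\mathbf k}.\tag{6}$$

**Lemma 2.** *For real $\kappa>1$ and $v\in V_0$, we have $-\nabla_v^{-\kappa}\,T_\kappa=T_\kappa\nabla_v^{\kappa+p}$ on $C^\infty(\mathcal Y)$.*

*Proof.* By (1), $D(x)D(y)q(x,y)$ is a function of $x+\alpha y$. Since $\alpha v=v$, its derivatives in the direction $v$ with respect to $x$ and to $y$ agree. That is,
$$\big(\partial_{v,x}+\omega_v(x)\big)q=\big(\partial_{v,y}+\omega_v(y)\big)q .$$
By continuity this holds on all of $\mathcal Y\times\mathcal Y$. The function $q^\kappa$ is $C^1$, and multiplying by $\kappa q^{\kappa-1}$ gives
$$\big(\partial_{v,x}+\kappa\omega_v(x)\big)q^\kappa=\big(\partial_{v,y}+\kappa\omega_v(y)\big)q^\kappa .$$
Multiply by $F(y)$ and integrate in $y$. The left side becomes $\nabla_v^{-\kappa}T_\kappa F$. By Lemma 1, applied to $q(x,\cdot)^\kappa F$, the right side becomes
$$-\int_{\mathcal Y}q^\kappa\,\big(\partial_v-(\kappa+p)\omega_v\big)F\,d\mu_0=-T_\kappa\nabla_v^{\kappa+p}F.\qquad∎$$

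*Proof of (A).* Fix $\mathbf k\in\Lambda$ and a partition $\mathbf h$, and let $\kappa$ be real and large. Iterating Lemma 2 gives
$$\Delta^*_{\mathbf h}(-\nabla^{-\kappa})\,T_\kappa=T_\kappa\,\Delta^*_{\mathbf h}(\nabla^{\kappa+p}).$$
Apply this to $f_{\mathbf k}$. By (5) and (6),
$$(\mathbf k-\kappa)_{\mathbf h}\;a_\kappa(\mathbf k)=(-1)^{|\mathbf h|}(\mathbf k+\kappa+p)_{\mathbf h}\;a_\kappa(\mathbf k+\mathbf h).$$
Since $(z)_h=\Gamma(z+h)/\Gamma(z)=(-1)^h\,\Gamma(1-z)/\Gamma(1-z-h)$, this says
$$E_\kappa(\mathbf k)\,a_\kappa(\mathbf k)=E_\kappa(\mathbf k+\mathbf h)\,a_\kappa(\mathbf k+\mathbf h).\tag{7}$$

Choose $\mathbf h=(h,\dots,h)$ so that $\mathbf k+\mathbf h$ is a partition. By (7) for the weight $0$ and the partition $\mathbf k+\mathbf h$, the right side of (7) equals $E_\kappa(0)J(\kappa)$. This proves (A) for large real $\kappa$.

Both sides of (A) are holomorphic for $\operatorname{Re}\kappa>0$ and continuous for $\operatorname{Re}\kappa\ge0$. Indeed, $0<q\le1$ almost everywhere, $1/E_\kappa(\mathbf k)$ is entire, and $E_\kappa(0)$ has no poles there. So (A) holds throughout. ∎

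## 3. Proof of (B)

We differentiate the identity $T_\kappa1=J(\kappa)$ under the integral sign.

The gamma integral for the cone $\Omega$, with a scalar exponent $\nu>p/2$, reads
$$\int_\Omega e^{-\langle x,\xi\rangle}N(\xi)^{\nu-p/2}\,d\xi=Q(\nu)\,N(x/2)^{-\nu}.\tag{8}$$
It holds for $x$ in the tube $\Omega+iW$, which contains $\mathcal X$. Applying $N(\partial)$ gives, first for large $\nu$ and then for all $\nu$,
$$N(\partial)\,N(x/2)^{-\nu}=b(\nu)\,N(x/2)^{-\nu-1},\qquad b(\nu)=\frac{Q(\nu+1)}{Q(\nu)}=\prod_{j=1}^{2\ell}(\nu-\beta_j).$$
Write $\mathbf 1=(1,\dots,1)$ and $\mathbf 2=(2,\dots,2)$, so that $f_{\mathbf 1}=1/D$. By (1), with the operator acting in $x$,
$$N(\nabla^{-\kappa})\,q(x,y)^\kappa=b(-\kappa)\,q(x,y)^{\kappa-1}f_{\mathbf 1}(x)f_{\mathbf 1}(y).\tag{9}$$
After division by $q^\kappa$, this is an identity of rational functions. So it also holds on $\mathcal Y\times\mathcal Y$ wherever $q>0$.

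Let $\kappa>2\ell$, so that $q^\kappa$ is $C^{2\ell}$. Integrate (9) in $y$ and put $x=e$:
$$J(\kappa)\,\big(N(\partial)D^\kappa\big)(e)=b(-\kappa)\,a_{\kappa-1}(\mathbf 1).$$
Since $N=D^2$ on $V_0$, the operator $N(\partial)$ acts on functions of $x_0$ as $\Delta^*_{\mathbf 2}(\partial)$. Hence (4) and (A) give
$$\big(N(\partial)D^\kappa\big)(e)=\prod_j(\kappa+t_j)(\kappa-1+t_j),\qquad a_{\kappa-1}(\mathbf 1)=J(\kappa-1)\prod_j\frac{\kappa-1+t_j}{\kappa-1+p-t_j}.$$
It follows that
$$\frac{J(\kappa)}{J(\kappa-1)}=\frac{\prod_{j=1}^{2\ell}(\kappa+\beta_j)}{\prod_{j=1}^{\ell}(\kappa+t_j)(\kappa-1+p-t_j)}.$$

The function $\phi(\kappa)=\prod_j\Gamma(\kappa+1+\beta_j)/E_\kappa(0)$ satisfies the same recursion. So $R=J/\phi$ is positive and has period $1$ for large real $\kappa$.

Fix $s>0$. Since $\phi$ has $2\ell$ gamma factors in both numerator and denominator, $\phi(\kappa+s)/\phi(\kappa)\to1$ as $\kappa\to\infty$. Also $J$ is nonincreasing, because $q\le1$. Letting $M\to\infty$ through the integers, we get
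$$\frac{R(\kappa+s)}{R(\kappa)}=\lim_{M\to\infty}\frac{J(\kappa+M+s)}{J(\kappa+M)}\le1 .$$
A periodic nonincreasing function is constant. This proves (B) for large real $\kappa$, and it extends to $\operatorname{Re}\kappa\ge0$ as before. ∎

## 4. The other formulas of [FP]

### The Berezin form

Let $F\in L^2(\mathcal Y)$ have components $F_{\mathbf k}\in\mathcal H_{\mathbf k}$. Since $T_\kappa$ acts on $\mathcal H_{\mathbf k}$ by $a_\kappa(\mathbf k)$,
$$\iint q(x,y)^\kappa F(y)\overline{F(x)}\,d\mu_0(x)\,d\mu_0(y)=\sum_{\mathbf k\in\Lambda}a_\kappa(\mathbf k)\|F_{\mathbf k}\|^2 .$$
For $\kappa\in\mathbb N$ this form is of positive type, by (A):

- If $\max_j|k_j|\le\kappa$, all gamma arguments in $E_\kappa(\mathbf k)$ are positive, so $a_\kappa(\mathbf k)>0$.
- If $k_1>\kappa$, the factor $\Gamma(\kappa+1-k_1)$ has a pole, so $a_\kappa(\mathbf k)=0$.
- The remaining case, $k_1\le\kappa$ and $k_\ell<-\kappa$, occurs only in type $A$. There $V=V_0$ and $p-t_\ell=1$, so $\Gamma(\kappa+p-t_\ell+k_\ell)$ has a pole and $a_\kappa(\mathbf k)=0$.

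### The Bernstein identity

In [FP] this identity is the main tool. Here it is a consequence. Let $L_\nu$ be the invariant differential operator with Harish-Chandra symbol $\prod_j\big((\nu-\frac{p-1}2)^2-\lambda_j^2\big)$.

**Corollary.** *$L_\nu\psi_\nu=b(\nu)\psi_{\nu+1}$ on $\mathcal X$ for all $\nu\in\mathbb C$.*

*Proof.* The symbol is even, so $L_\nu$ equals its transpose. By (2), the eigenvalue of $L_{-\kappa}$ on $\Phi_{\mathbf k}$ is
$$\prod_j(\kappa+p-1-t_j+k_j)(\kappa+t_j-k_j),$$
which as a function of $\kappa$ equals $E_\kappa(\mathbf k)/E_{\kappa-1}(\mathbf k)$. For integers $\kappa\ge1$, (A) and (B) then show that $L_{-\kappa}\psi_{-\kappa}$ and $b(-\kappa)\psi_{1-\kappa}$ have the same spherical Fourier coefficients. They therefore agree on $\mathcal Y$, and by analytic continuation on $\mathcal X$. At each point of $\mathcal X$, both sides of the asserted identity, divided by $\psi_\nu$, are polynomials in $\nu$. So it holds for all $\nu$. ∎

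### The noncompact transform

For completeness we also prove the formula that [FP, Thm. 1.1] quotes from [UU, DP, Z3]. The method is the classical Laplace transform on the cone, and we claim no novelty for it. Let $\varphi_{-\lambda}$ be the $K$-average of $\Delta_{\rho+\lambda}(x_0)$.

**Proposition.** *For $\operatorname{Re}\nu>p-1$ the function $\psi_\nu$ is integrable on $\mathcal X$, and for $\lambda\in i\mathbb R^\ell$,*
$$\int_{\mathcal X}\psi_\nu\,\varphi_{-\lambda}\,d\mu=\frac{c}{Q(\nu)}\prod_{j=1}^\ell\Gamma\big(\nu-\tfrac{p-1}2+\lambda_j\big)\,\Gamma\big(\nu-\tfrac{p-1}2-\lambda_j\big).\tag{10}$$

*Proof.* First let $\nu>p$ be real. For $w\in\Omega_0$ and $\eta\in V_1$ put
$$H(\eta)=\int_{V_0}e^{-\langle w,\xi\rangle}\,\big(1_\Omega N^{\nu-p/2}\big)(\xi+i\eta)\,d\xi .$$
If $\xi+i\eta\in\Omega$, then $\xi\in\Omega_0$, and $N(\xi+i\eta)\le c\,\langle e,\xi\rangle^{2\ell}$ by the arithmetic–geometric mean inequality. So $H$ is continuous, by dominated convergence. By (8), $H$ is integrable, and its Fourier transform is the positive function $x_1\mapsto Q(\nu)N(\frac12(w+x_1))^{-\nu}$.

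If a continuous integrable function has a nonnegative Fourier transform, that transform is integrable and Fourier inversion holds [SW, Ch. I, Cor. 1.26]. Inversion at $\eta=0$ gives
$$Q(\nu)\int_{V_1}N\big(\tfrac12(w+x_1)\big)^{-\nu}dx_1=c\int_{\Omega_0}e^{-\langle w,\xi\rangle}D(\xi)^{2\nu-p}\,d\xi .$$

Take $w=x_0+e$ and put $\mathbf s=\rho+\lambda+\nu-p+1+t_\ell$. Using (3) twice, once for each ordering of the frame,
$$\begin{aligned}Q(\nu)\int_{\mathcal X}\psi_\nu\,\Delta_{\rho+\lambda}(x_0)\,d\mu&=c\iint_{\Omega_0\times\Omega_0}e^{-\langle x_0+e,\xi\rangle}\Delta_{\mathbf s}(x_0)D(\xi)^{2\nu-p}\,d^*x_0\,d\xi\\&=c\,\Gamma_0(\mathbf s)\int_{\Omega_0}e^{-\langle e,\xi\rangle}\Delta^*_{-\mathbf s^*}(\xi)D(\xi)^{2\nu-p}\,d\xi\\&=c\,\Gamma_0(\mathbf s)\,\Gamma_0(\nu-\rho^*-\lambda^*).\end{aligned}$$
By (2) and the $K$-invariance of $\psi_\nu$, this is (10). For real $\lambda$ all integrands are positive. The computation is therefore justified whenever $|\operatorname{Re}\lambda_j|\le\frac{p-1}2$ for all $j$. This range includes $\lambda=-\rho$, where the left side of (10) is $\int\psi_\nu\,d\mu$.

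On $\mathcal X$ we have $q\ge1$, since $q(\sum e^{u_j}c_j,e)=\prod\cosh^2(u_j/2)$. So $\nu\mapsto\int\psi_\nu\,d\mu$ is the Laplace transform of a positive measure on $[0,\infty)$. By Landau's theorem, such a transform is singular at its abscissa of convergence [W, Ch. II, §5]. The right side of (10) at $\lambda=-\rho$ is holomorphic for $\operatorname{Re}\nu>p-1$, so $\psi_\nu$ is integrable there. Since $|\varphi_{-\lambda}|\le1$ for imaginary $\lambda$, formula (10) extends to that half-plane. ∎
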